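# Sharp edge cover bounds for greedy random walk without parity assumptions

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A *greedy random walk* on a finite connected simple graph $G=(V,E)$ crosses an unvisited edge whenever one is available at its current vertex. The edge is chosen by a *rule*, which may be randomized and may depend on the whole past. The *uniform rule* chooses it uniformly. If no unvisited edge is available, the walk takes a *simple step* to a uniform neighbour.

The edge cover time is $|E|+W$, where the *overhead* $W$ counts the simple steps taken before all edges are visited.

Let $n=|V|$ and let $\delta$ be the minimum degree. Let $\gamma=1-\lambda_2$ and $t_{\rm hit}$ be the spectral gap and the maximal expected hitting time of simple random walk (SRW). We write $\lesssim$ for inequality up to an absolute constant.

### Previous results

Orenshtein and Shinkar [OS] proved the following for every rule.

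* On $K_n$, $\mathbb EW\le(1+o(1))n\log n$.
* On regular graphs, $\mathbb EW\lesssim n\log n/\gamma_*$, where $\gamma_*\le\gamma$ is the absolute spectral gap.
* If all degrees are even, $\mathbb EW$ is at most the vertex cover time of SRW. In particular, hypercubes of *even* dimension are covered in expected time $O(|E|)$.

They conjectured that $\mathbb EW=\Theta(n)$ for the uniform rule on $K_n$ ([OS, Section 4]; their Remark 2.3 states the upper bound for odd $n$). In support, they quote a result of Angel and Yaari: for odd $n$, the expected number of edges left when the walk first gets stuck is linear in $n$.

For even-degree expanders of large girth, stronger bounds appear in [OS, BCF]. For the uniform rule on random regular graphs of fixed odd degree, the cover time is determined in [CFJ, J]. I know of no improvement to the two general bounds above when odd degrees are allowed, and of no previous resolution of the conjecture.

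### New results

**Theorem 1.** For every graph, starting vertex and rule,
$$\mathbb EW\lesssim \frac{|E|}{\delta\sqrt\gamma}\,\log(2+\gamma t_{\rm hit})
\qquad\text{and}\qquad \mathbb EW\lesssim\frac{n|E|}{\delta}.$$
In particular, every regular graph has expected edge cover time $O(n^2)$ and satisfies
$$\mathbb EW\lesssim \frac n{\sqrt\gamma}\log(2+n\sqrt\gamma).\tag{1}$$
The bound (1) is attained up to a constant factor by the uniform rule on 4-regular graphs with $n\asymp\nu\ell$ and $\gamma\asymp\ell^{-2}$, for every integer $\ell\ge1$ and infinitely many $\nu$.

So the inverse gap in [OS] can be replaced by its square root. The edge cover time is linear whenever $\delta\sqrt\gamma=\Omega(\log n)$ or $\delta=\Omega(n)$.

For even degrees, bounds of this kind already follow from [OS] and SRW estimates such as [KLNS, OP], because the simple steps concatenate into one SRW. That argument fails with odd degrees.

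**Theorem 2.** For every dimension and every rule, the expected edge cover time of the hypercube is $O(|E|)$.

The next theorem gives the best possible constant in the complete graph theorem of [OS].

**Theorem 3.** On $K_n$,
$$\sup_{\text{rules}}\mathbb EW=\begin{cases}(\frac23+o(1))\,n\log n,& n\text{ odd},\\[2pt] (\frac56+o(1))\,n\log n,& n\text{ even}.\end{cases}$$
For even $n$, every rule has $\mathbb EW\ge\frac{n-1}2\sum_{j=1}^{n/2-1}\frac1j$.

The last theorem settles the conjecture: it is true for odd $n$ and false for even $n$.

**Theorem 4.** Consider the uniform rule on $K_n$.

(a) Along odd $n$, for every $t>0$,
$$\mathbb P(W\le tn)\to F(t):=\sqrt{1-e^{-t}}\,\exp\big(\tfrac12e^{-t}+\tfrac14e^{-2t}\big),$$
and $\mathbb EW/n\to\int_0^\infty(1-F(t))\,dt\approx0.15$.

(b) Along even $n$, $2W/n-\log(n/2)$ converges to the standard Gumbel law, and
$$\mathbb EW=\tfrac n2\big(\log\tfrac n2+\gamma_E\big)+o(n),$$
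where $\gamma_E$ is Euler's constant.

### Terminology and tools

The *residual graph* consists of the unvisited edges. A vertex is *live* if its residual degree is positive, and *dead* otherwise. It is *odd* or *even* according to that degree. A *run* is a maximal sequence of consecutive steps along unvisited edges. Every run ends at a vertex that has just died.

We use standard facts about effective resistance $R$ and hitting times $\tau$ of SRW [LP]. We write $d(x)$ for degree, $M=2|E|$, and $\pi(x)=d(x)/M$. Theorem 1 of Oliveira and Peres [OP], converted from lazy to simple walk, gives
$$t_{\rm hit}\le20B,\qquad B:=\frac{M}{\delta\sqrt\gamma}.\tag{2}$$

## 2. The general upper bounds

Fix distinct vertices $v_0,\dots,v_k$. For SRW, put
$$A_i=\{v_0,\dots,v_i\},\qquad \psi_i(x)=\mathbb E_x\tau_{A_i},\qquad T_i=\psi_{i-1}(v_i).$$

**Lemma 5.** For every rule, $\mathbb EW\le\max\sum_{i=1}^kT_i$, where the maximum is over all such sequences.

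*Proof.* Let $z_0,z_1,\dots$ be the successive endpoints of the runs. They are distinct. If the live set $L_j$ after the run ending at $z_j$ is nonempty, the next stretch of simple steps has conditional mean length $\mathbb E_{z_j}\tau_{L_j}$. Hence $\mathbb EW=\mathbb E\sum_j\mathbb E_{z_j}\tau_{L_j}$.

On every trajectory, $L_j$ contains all later endpoints. Listing the endpoints in reverse order therefore bounds the sum by some $\sum T_i$. ∎

The problem is now deterministic. Define
$$g_i=R(v_i,A_{i-1}),\qquad h_i(x)=\mathbb P_x(\tau_{v_i}<\tau_{A_{i-1}}),$$
$$\mu_i=\sum_xd(x)h_i(x),\qquad a_i=\sum_x\pi(x)\psi_i(x),\qquad \Delta_i=M(a_{i-1}-a_i).$$

The strong Markov property gives $\psi_{i-1}-\psi_i=T_ih_i$. By reversibility, SRW from $v_i$ visits $x$ on average $d(x)g_ih_i(x)$ times before hitting $A_{i-1}$. Therefore
$$T_i=g_i\mu_i,\qquad \Delta_i=T_i\mu_i,\qquad T_i=\sqrt{g_i\Delta_i}.\tag{3}$$
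Split this walk at its visits to $v_i$, whose expected number is $d(v_i)g_i$. Wald's identity gives
$$\mu_i=d(v_i)+\sum_{y\sim v_i}\psi_i(y).\tag{4}$$

The $\Delta_i$ telescope. The next lemma shows that later vertices close to $v_j$ contribute little to their sum.

**Lemma 6 (shielding).** Let $D_j=\{y:\operatorname{dist}(y,v_j)\le g_j/10\}$. Then $\psi_j\le T_j/3$ on $D_j$, and
$$\sum_{i>j:\ v_i\in D_j}\Delta_i\le\tfrac12\Delta_j.$$

*Proof.* Let $y\in D_j$. The unit current from $v_j$ to $A_{j-1}$ has voltage $g_jh_j$ and carries at most 1 along each edge. So $h_j(y)\ge9/10$. Also $R(y,A_{j-1})\le11g_j/10$. By symmetry of the Green function,
$$\mathbb P_{v_j}(\tau_y<\tau_{A_{j-1}})=\frac{g_jh_j(y)}{R(y,A_{j-1})}\ge\frac9{11}.$$
Hence $\psi_{j-1}(y)\le\frac{11}9T_j$, and $\psi_j(y)\le(\frac{11}9-\frac9{10})T_j\le T_j/3$.

Along any SRW trajectory, the intervals $[\tau_{A_i},\tau_{A_{i-1}})$ are disjoint. Those with $i>j$ and $v_i\in D_j$ lie in $[\tau_{D_j},\tau_{A_j})$. From a starting point $x$, their expected total length is thus at most
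$$\mathbb P_x(\tau_{D_j}<\tau_{A_j})\,\frac{T_j}3\le\frac{10}9h_j(x)\,\frac{T_j}3 .$$
Multiply by $d(x)$ and sum over $x$ to get the bound $\frac{10}{27}\Delta_j$. ∎

Let $Q_i=\{y:\operatorname{dist}(y,v_i)\le g_i/20\}$.

**Lemma 7 (packing).** Let $I\subseteq\{1,\dots,k\}$. Suppose that, for each $i\in I$, a set $U\subseteq V$ contains $Q_i$ and at least half the neighbours of $v_i$. Then
$$\sum_{i\in I}T_i\lesssim\Big(\frac{|U|}\delta\sum_{i\in I}\Delta_i\Big)^{1/2}.$$

*Proof.* By splitting $I$, it suffices to treat two cases.

*Case 1: all $g_i\le20$.* For $y\in U$, list the indices $i_1<i_2<\cdots$ in $I$ whose vertices are adjacent to $y$. Then $g_{i_1}\le20$, and for $p\ge2$,
$$g_{i_p}\le R(v_{i_p},y)+R(y,v_{i_{p-1}}).$$
Summing over $p$ and $y$ gives
$$\frac\delta2\sum_{i\in I}g_i\le20|U|+4\sum_{xy\in E(G[U])}R(x,y)\le24|U|.$$
The last step holds because $R(x,y)$ is the probability that the edge $xy$ lies in a uniform spanning tree. Now apply (3) and Cauchy–Schwarz.

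*Case 2: all $g_i>20$.* A geodesic from $v_i$ to $A_{i-1}$ has length at least $g_i$. Its vertices at positions $0,3,6,\dots$ below $\lfloor g_i/20\rfloor$ have disjoint closed neighbourhoods inside $Q_i$. So $|Q_i|\ge\delta g_i/120$.

Suppose $j<i$ and $Q_i\cap Q_j\neq\emptyset$. Then
$$g_i\le\operatorname{dist}(v_i,v_j)\le(g_i+g_j)/20,$$
so $g_i\le g_j$ and $v_i\in D_j$.

Give $i\in I$ depth 0 if $Q_i$ meets no $Q_j$ with $j\in I$ and $j<i$. Otherwise, its depth is one more than the largest depth of such a $j$. Let $I_p$ be the set of indices of depth $p$.

The balls with indices in $I_p$ are disjoint, so $\sum_{I_p}g_i\le120|U|/\delta$. Each $i\in I_{p+1}$ has $v_i\in D_j$ for some earlier $j\in I_p$. By Lemma 6 and induction, $\sum_{I_p}\Delta_i\le2^{-p}\sum_I\Delta_i$. Apply Cauchy–Schwarz to each $I_p$ and sum over $p$. ∎

### Proof of the upper bounds in Theorem 1

Lemma 7 with $U=V$ gives $\sum T_i\lesssim(nMt_{\rm hit}/\delta)^{1/2}$. Since $t_{\rm hit}\le M\operatorname{diam}(G)\le3Mn/\delta$, the second bound follows.

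For the first bound, apply Lemma 7 with $U=V$ to the indices with $a_{i-1}\le1/\gamma$. They contribute $O\big((nM/(\delta\gamma))^{1/2}\big)=O(B)$, because $n\le M/\delta$.

The remaining indices fall into $O(\log(2+\gamma t_{\rm hit}))$ blocks
$$J=\{i:a<a_{i-1}\le2a\},\qquad a=2^p/\gamma,\quad p\ge0.$$
We show that each block contributes $O(B)$. Note that $\sum_J\Delta_i\le2Ma$.

The last index $j$ of $J$ contributes at most $20B$, by (2). The indices with $\mu_i\ge\delta a\sqrt\gamma/40$ contribute $\sum\Delta_i/\mu_i\le80B$. Let $I$ be the rest of $J$, and put
$$U=\{x:\psi_{j-1}(x)\le a/2\}.$$

Let $P$ be the SRW transition matrix. The function $\psi_{j-1}$ vanishes on $A_{j-1}$ and satisfies $\psi_{j-1}-P\psi_{j-1}=1$ elsewhere. Its Dirichlet form therefore equals its mean $a_{j-1}\in(a,2a]$. The Poincaré and Chebyshev inequalities give
$$\pi(U)\le\frac{8}{\gamma a},\qquad\text{so}\qquad |U|\le\frac{8M}{\delta\gamma a}.$$

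Let $i\in I$, so that $\psi_{j-1}\le\psi_i$. We check the two hypotheses of Lemma 7.

* By (4) and $\gamma\le2$, the average of $\psi_i$ over the neighbours of $v_i$ is at most $\mu_i/\delta\le a/4$. So at least half of them lie in $U$.
* The commute time identity and (2) give $g_i\le2t_{\rm hit}/M\le40/(\delta\sqrt\gamma)$. Hence $T_i=g_i\mu_i\le a$, and Lemma 6 gives $Q_i\subseteq U$.

Lemma 7 now yields
$$\sum_IT_i\lesssim\Big(\frac{M}{\delta^2\gamma a}\cdot Ma\Big)^{1/2}=B.$$
This proves the first bound. Together with (2), it gives (1). ∎

### Proof of Theorem 2

Let the dimension be $d$, so $n=2^d$ and $M=nd$. It is classical that $t_{\rm hit}=O(n)$ [LP], so $g_i\lesssim1/d$.

Let $A$ have density $2^{-q}$ with $q\ge1$. Put $f=2^q\mathbf 1_A$, $\psi(x)=\mathbb E_x\tau_A$ and $a=\mathbb E_\pi\tau_A$. Then
$$a=\langle\psi,1-f\rangle_\pi=\langle\psi,\psi-P\psi\rangle_\pi.$$
Cauchy–Schwarz in the Fourier basis gives
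$$a\le\frac d2\sum_{S\ne\emptyset}\frac{\hat f(S)^2}{|S|}.$$
Parseval's identity gives $\sum\hat f(S)^2=2^q$. Bonami's hypercontractive inequality [O] gives
$$\sum_S3^{-|S|}\hat f(S)^2\le\|f\|_{4/3}^2=2^{q/2}.$$
Splitting the sum at $|S|=q/8$, we obtain $a\lesssim d(2^{3q/4}+2^q/q)\lesssim d2^q/q$.

For $1\le q\le d$, consider the indices $n2^{-q}\le i<2n2^{-q}$. Since $|A_{i-1}|=i$, they satisfy $\sum\Delta_i\lesssim nd^22^q/q$ and $\sum g_i\lesssim n2^{-q}/d$. By (3), their $T_i$ sum to $O(n\sqrt{d/q})$. Summing over $q$ gives $O(nd)=O(|E|)$. ∎

## 3. Random pairings and sharpness of Theorem 1

A *circuit* is a closed trail, taken up to cyclic shift and reversal. If a graph $H$ has even degrees, pair the edges at each vertex uniformly and independently. Following the pairs partitions $E(H)$ into circuits.

The next lemma extends the mirror-model coupling that [OS] credit to Angel, and uses their concatenation argument.

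**Lemma 8.** Suppose the residual graph $H$ has even degrees and the rule is uniform. The number of remaining simple steps is distributed as the first time at which an independent SRW on $G$, started at the current vertex, has met every circuit of the random pairing of $H$.

*Proof.* Generate a run from $u$ by following the pairings at vertices other than $u$, and making fresh uniform choices at $u$. Revealing the pairs as they are used shows that this run has the right law.

By parity, the run ends at $u$ after using all edges at $u$. It thus removes exactly the circuits through $u$. Given the run, the unrevealed pairs form a uniform pairing of what remains. Since every run ends where it starts, the simple steps concatenate into an SRW, which can be sampled independently in advance. ∎

### Proof of sharpness in Theorem 1

We combine the stretched expanders of [OP] with the triangle construction of [OS]. Take a 4-regular Cayley expander on $\nu$ vertices, with two generators and their inverses. Replace each edge by a path of length $2\ell$, and call the result $G_0$. Take three copies of $G_0$, and join the three copies of each degree-two vertex by a triangle. The resulting graph $G$ is 4-regular, with $n\asymp\nu\ell$.

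*The gap.* Route each vertex to a nearby original vertex in the first copy, using paths of length $O(\ell)$ and congestion $O(\ell)$. Let $\bar f$ be the mean of a function $f$ over these original vertices $b$, and let $\mathcal E(f)=\sum_{xy\in E}(f(x)-f(y))^2$. Cauchy–Schwarz and expansion give
$$\sum_x(f(x)-\bar f)^2\lesssim\ell\sum_b(f(b)-\bar f)^2+\ell^2\mathcal E(f)\lesssim\ell^2\mathcal E(f).$$
So $\gamma\gtrsim\ell^{-2}$. A tent function on the three copies of one path gives $\gamma\lesssim\ell^{-2}$.

*The overhead.* The $\nu$ midpoints of the paths belonging to one generator form an orbit of the group acting on $G_0$. Hitting times between them are symmetric, because reversible chains satisfy
$$\mathbb E_x\tau_y-\mathbb E_y\tau_x=\mathbb E_\pi\tau_y-\mathbb E_\pi\tau_x.$$
Their mutual resistances are at least $\ell/2$. By the commute time identity, these hitting times are $\Omega(\nu\ell^2)$.

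The triangles over these midpoints are circuits of the pairing independently, each with probability $1/27$. With probability bounded below, at least $\nu/54$ of them are circuits. SRW on $G$ projects to a delayed SRW on $G_0$. By Matthews' bound [LP], visiting $r$ given vertices takes expected time at least $\log r$ times their smallest mutual hitting time. Lemma 8 gives $\mathbb EW\gtrsim\nu\ell^2\log\nu$, which matches (1). ∎

## 4. The complete graph with an arbitrary rule

Let $o$ be the starting vertex and $N=n-1$. Let $H_s$ be the residual graph after the $s$-th simple step and any run that it triggers. Thus $H_0$ is what the first run leaves. Let $k_s$ be the number of live vertices of $H_s$.

A simple step lands on each live vertex with probability $1/N$, and every run kills a vertex. Hence
$$k_se^{s/N}\ \text{ is a supermartingale.}\tag{5}$$

### The parity time

Let $\sigma$ be the first $s$ for which $H_s$ has no odd vertices. For odd $n$, $\sigma=0$.

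For even $n$, $H_0$ has $n-2$ odd vertices. A run from an odd vertex ends at another odd vertex, and both become even. A run from an even vertex is either closed or ends at an odd vertex, so it preserves the number of odd vertices. Therefore, for every rule,
$$\sigma\overset d=\sum_{j=1}^{n/2-1}\operatorname{Geom}(2j/N),\tag{6}$$
with independent summands. Since $W\ge\sigma$, this proves the last assertion of Theorem 3. It also gives
$$\mathbb E\sigma=\tfrac n2\big(\log\tfrac n2+\gamma_E\big)+o(n),\qquad \operatorname{Var}\sigma=O(n^2).\tag{7}$$

### Upper bounds in Theorem 3

Suppose the residual graph $H$ has even degrees and $m$ edges. A run from $u$ consists of $d_H(u)/2$ closed trails, each of length at least 3. So one simple step and its run remove at least $3m/N$ edges on average.

The probability that an edge remains after $s$ more simple steps is therefore at most $me^{-3s/N}$. The expected remaining overhead is at most $\frac N3\log^+m+O(n)$. Since $H_\sigma$ has at most $k_\sigma^2$ edges,
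$$\mathbb EW\le\mathbb E\sigma+\tfrac23N\,\mathbb E\log^+k_\sigma+O(n).$$
For odd $n$, this is at most $\frac23n\log n+O(n)$. For even $n$, use
$$\log^+k_\sigma\le(\log n-\sigma/N)^++k_\sigma e^{\sigma/N}/n.$$
By (5) and (7), the right side has mean at most $\frac12\log n+O(1)$. So $\mathbb EW\le\frac56n\log n+O(n)$.

### Matching rules

Generate the simple steps from independent uniform *draws* from $V$, discarding any draw equal to the current vertex. A discarded draw is a dead vertex, and on average only $O(\log n)$ of the first $O(n\log n)$ draws are discarded. We may therefore count draws instead of simple steps. Fix a small $\varepsilon>0$.

**Lemma 9.** Suppose the residual graph contains $K_{b,b,b}$, where $b\to\infty$. Suppose its vertices are even and the walker is not at one of them. Then some rule needs at least $(\frac23-\varepsilon)n\log b$ further draws with high probability.

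*Proof.* Decompose $K_{b,b,b}$ into the $b^2$ triangles $\{x_i,y_j,z_{i+j}\}$, $i,j\in\mathbb Z_b$. The rule uses an edge outside these triangles when it can. Otherwise it traverses a whole triangle.

By parity, a triangle can be entered only at the starting vertex of the run, or at a vertex that was odd when the run began. Only the starting vertex of a run can change from even to odd. Hence each triangle survives until one of its vertices is drawn.

After $\lfloor(\frac23-\varepsilon)n\log b\rfloor$ draws, the expected number of triangles with no drawn vertex is $b^{3\varepsilon+o(1)}$. These events are negatively correlated for disjoint triangles. There are $O(b^3)$ pairs sharing a vertex, and each pair is undrawn with probability $b^{-10/3+5\varepsilon+o(1)}$. By Chebyshev's inequality, some triangle survives with high probability. ∎

For odd $n$, apply Lemma 9 at time zero with $b=\lfloor n/4\rfloor$.

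For even $n$, we protect a dense graph for almost $\frac12n\log n$ draws and then apply Lemma 9. Choose an odd $q\sim n/20$. Let $H$ consist of:

* a complete four-partite *core* with parts of size $q$;
* one *private leaf* attached to each core vertex;
* a *hub*, adjacent to all core vertices and to $n-8q-3$ *hub leaves*;
* two isolated vertices, $o$ and $z$.

All vertices other than $o,z$ have odd degree in $H$. So the connected graph $K_n-E(H)$ has an Euler trail from $o$ to $z$. Use it as the first run, so that $H_0=H$.

We maintain a complete four-partite core with odd parts. In each part, at most one vertex has lost its edge to the hub. We call such a vertex *pending*; it has no private leaf.

For $u,u'$ in the same part, their core edges form $K_{2,r}$ with $r$ odd. This graph has an Euler trail from $u$ to $u'$, written $u\Rightarrow u'$. Traversing it removes $u$ and $u'$ from the core.

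The rule responds to a live draw as follows.

1. At the hub, go to a hub leaf. At a hub leaf, go through the hub to another hub leaf.
2. At a core vertex with a private leaf, go to that leaf.
3. At a non-pending core vertex $u$ without a private leaf, there are two cases. If its part has no pending vertex, go through the hub to a hub leaf; $u$ becomes pending. If its part has a pending vertex $u'$, follow $u\Rightarrow u'$; $u$ becomes a hub leaf.
4. At the private leaf of a core vertex $u$, step to $u$ and continue as in case 3.
5. At a pending vertex $u$, choose another $u'$ in its part. Follow $u\Rightarrow u'$, and then go through the hub to a hub leaf. This may leave an isolated edge, which is crossed when one of its ends is drawn.

Each response ends at a dead vertex and preserves the structure. The responses are available as long as there are two hub leaves and every part has at least three vertices. We check that, with high probability, this holds for $s=\lfloor(\frac12-\varepsilon)n\log n\rfloor$ draws.

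*Hub leaves.* Let $\Lambda$ be the number of hub leaves plus the number of pending vertices. Initially $\Lambda\sim0.6n$. It changes only in cases 1 and 5, which have total probability $(\Lambda+1)/n$, and it then decreases by at most 2.

The time for $\Lambda$ to fall below 6 thus dominates a sum of independent $\operatorname{Geom}((2j+2)/n)$ variables, $3\le j\le n/4$. This sum has mean $\frac12n\log n-O(n)$ and variance $O(n^2)$, so it exceeds $s$ with high probability. While $\Lambda\ge6$, there are at least two hub leaves.

*The core.* Call an initial core vertex *lucky* if both of the following hold:

* it occurs exactly once in the first $s$ draws, and this occurrence is among the first $n$;
* its private leaf does not occur in the first $n$ draws.

A given vertex is lucky with probability $p\asymp n^{-1/2+\varepsilon}$. Two given vertices are lucky with probability $(1+o(1))p^2$. So each part has $\Omega(n^{1/2+\varepsilon})$ lucky vertices with high probability.

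A lucky vertex stays in the core, and is even after draw $s$, unless it is chosen as $u'$ in case 5. The expected number of uses of case 5 is at most $4s/n=O(\log n)$.

Hence, with high probability, Lemma 9 applies after draw $s$ with $b=\lceil\sqrt n\rceil$. This gives $W\ge(\frac56-2\varepsilon)n\log n$ with high probability, and completes the proof of Theorem 3. ∎

## 5. The complete graph with the uniform rule

### Circuit weights

Put $f_0=1$ and
$$f_r(j)=\frac1{(j-1)(j-3)\cdots(j-2r+1)}.$$
For a circuit $\Gamma\subseteq H$ passing $r_v$ times through each vertex $v$, define
$$w_H(\Gamma)=\prod_vf_{r_v}(d_H(v)).$$
Set $w_H(\Gamma)=0$ if $\Gamma\not\subseteq H$, and write $w=w_{K_n}$. When $H$ has even degrees, $w_H(\Gamma)$ is the probability that $\Gamma$ is a circuit of the random pairing.

For fixed $\ell\ge3$, direct counting shows that the $\ell$-cycles have total $w$-weight $\frac1{2\ell}+o(1)$. Circuits of length $\ell$ that repeat a vertex or contain $o$ have total weight $O_\ell(1/n)$.

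We also need a simple estimate. Let $K=\lfloor n^2/200\rfloor$, and consider a uniform walk along unused edges of $K_n$, or of $K_n$ minus a cycle. Until some vertex has been visited $n/10$ times, all residual degrees are at least $3n/4$ for large $n$. During that time, each step lands on a given vertex with conditional probability at most $2/n$. Binomial domination and a union bound give, for an absolute $c>0$,
$$\mathbb P(\text{all residual degrees stay}\ge3n/4\text{ for }K\text{ steps})\ge1-e^{-cn}.\tag{8}$$

**Lemma 10.** For all large $n$ of either parity and all $L\ge2$,
$$\sum_{|\Gamma|>L}\frac{w(\Gamma)}{|V(\Gamma)|}\lesssim L^{-1/2}+\frac1n .$$

*Proof.* Start along a fixed directed edge $(x_0,x_1)$ and continue along uniformly chosen unused edges. At each return to $x_0$, add one more equally likely option, "close", which stops the walk. Also stop if there is no option.

A given circuit starting with $(x_0,x_1)$ is traced and closed with probability exactly $w(\Gamma)$. Let $q_\ell$ be the probability of closing at length $\ell$. A circuit of length $\ell$ has $2\ell$ directed starting edges, so
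$$\sum_{|\Gamma|=\ell}w(\Gamma)=\frac{n(n-1)}{2\ell}\,q_\ell .$$
The argument for (8) gives $q_\ell\le4/n^2+e^{-cn}$ for $\ell\le K$. Also $\sum q_\ell\le1$ and $|V(\Gamma)|\ge\sqrt{|\Gamma|}$. The sum in the lemma is thus $O\big(\sum_{\ell>L}\ell^{-3/2}+n^2K^{-3/2}\big)$. ∎

### Proof of Theorem 4(a)

Use Lemma 8, and let $W_L$ be the time at which the SRW has met all pairing circuits of length at most $L$. The mean hitting time of $\Gamma$ is at most $N/|V(\Gamma)|$. By Lemma 10,
$$W\ge W_L,\qquad \mathbb E(W-W_L)\lesssim nL^{-1/2}+1.\tag{9}$$

By first and second moments, the set $U$ unvisited by the SRW at time $\lfloor tn\rfloor$ satisfies $|U|/n\to e^{-t}$ in probability. It is independent of the pairing.

Condition on $U$, and count the pairing circuits of length at most $L$ inside $U$. A fixed number of distinct circuits can occur together only if they are edge-disjoint. In that case they occur with probability $(1+o(1))n^{-m}$, where $m$ is their total length. They span fewer than $m$ vertices unless they are vertex-disjoint cycles.

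So the factorial moments of the count converge to those of a Poisson variable with mean $\sum_{\ell=3}^Le^{-\ell t}/(2\ell)$. Hence
$$\mathbb P(W_L\le tn)\to\exp\Big(-\sum_{\ell=3}^L\frac{e^{-\ell t}}{2\ell}\Big).$$
A union bound gives $\mathbb P(W_L>s)=O_L(e^{-3s/N})$, so the means of $W_L/n$ converge too. As $L\to\infty$, the right side above tends to $F(t)$, and (9) completes the proof. ∎

### Proof of Theorem 4(b)

Let $\xi_j$ be independent standard exponentials. In (6), each summand multiplied by $2/N$ converges in law to $\xi_j/j$ and has variance at most $j^{-2}$. So $2(\sigma-\mathbb E\sigma)/N$ converges in law to $\sum_j(\xi_j-1)/j$, a centred Gumbel variable. By (7), it remains to prove
$$\mathbb E(W-\sigma)=o(n).\tag{10}$$
Lemma 8, applied to $H_\sigma$, gives
$$\mathbb E(W-\sigma)\le N\sum_\Gamma\frac{\mathbb E\,w_{H_\sigma}(\Gamma)}{|V(\Gamma)|}.\tag{11}$$

**Step 1: a change of measure.** Let $\mathbb P^\Gamma$ be the law of the process in which the edges of $\Gamma$ count as visited from the start. Let $\omega$ be a history of the original process that ends with a completed run and leaves $\Gamma$ unvisited. Write $H(\omega)$ for its residual graph. Then $\omega$ is also a possible history under $\mathbb P^\Gamma$, and
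$$\mathbb P(\omega)\,w_{H(\omega)}(\Gamma)\le w(\Gamma)\,\mathbb P^\Gamma(\omega).\tag{12}$$

To prove (12), consider a vertex of residual degree $j$ through which $\Gamma$ passes $r$ times. A passage of a run through this vertex is accounted for by the identity
$$\frac{f_r(j-2)}{j-1}=\frac{f_r(j)}{j-2r-1}.$$
The first step of a run from this vertex is accounted for by the inequality
$$\frac{f_r(j-1)}j\le\frac{f_r(j)}{j-2r}.$$
Runs end outside $V(\Gamma)$, and simple steps have the same probability under both laws. Multiplying these relations along $\omega$ gives (12).

Deleting $\Gamma$ changes no parity, so $\sigma$ has the law (6) under $\mathbb P^\Gamma$ as well. Summing (12) over histories up to $\sigma$ gives
$$\mathbb E\,w_{H_\sigma}(\Gamma)\le w(\Gamma)\,\mathbb P^\Gamma(\mathcal C).\tag{13}$$
Here $\mathcal C$ is the event that the history up to $\sigma$ is also a possible history of the original process.

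By (11), (13) and Lemma 10, circuits longer than $L$ contribute $O(nL^{-1/2}+1)$. To prove (10), it therefore suffices to show that $\mathbb P^\Gamma(\mathcal C)\to0$ when $\Gamma$ is a cycle of fixed length $\ell$ avoiding $o$.

Fix $v\in V(\Gamma)$ and $s=\lfloor\frac18n\log n\rfloor$. Put
$$\rho=\mathbb P^\Gamma(v\text{ is live in }H_s).$$
By symmetry, $\rho$ depends only on $n$ and $\ell$.

On $\mathcal C$, the walker is never at $v$ while $v$ is dead in the modified process, since the original walk would then have to enter $\Gamma$. Thus
$$\mathbb P^\Gamma(\mathcal C)\le\mathbb P^\Gamma(\sigma\le2s)+\rho+(1-1/N)^s=\rho+o(1).$$

**Step 2: $\rho\to0$.** Write $X_t$ for the position after $t$ steps of the first run. Let $Y$ count the times $t\le K-\ell$ with $X_t=v$. Let $Z$ count those times for which, in addition, $X_t,\dots,X_{t+\ell}$ is an $\ell$-cycle avoiding $o$.

While the degree condition in (8) holds, any two vertices have at least $n/2$ common residual neighbours. From any vertex other than $v$, the walk then reaches $v$ in two steps with probability at least $1/(2n)$. Binomial domination gives
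$$\mathbb P^\Gamma(Y\ge c'n)\to1$$
for an absolute constant $c'>0$.

Under the same condition, each visit to $v$ is followed by a return exactly $\ell$ steps later with probability at most $2/n$, conditionally on everything before that last step. A run visits $v$ at most $n/2$ times. So, until the condition fails, the number of these returns is dominated by $\operatorname{Bin}(n/2,2/n)$. Since always $Z\le n$, (8) gives $\mathbb EZ^2=O(1)$.

Now take a first run $\omega$ under $\mathbb P^\Gamma$ and a time $t$ counted by $Y$. Insert $\Gamma$, with a fixed orientation, at time $t$. The result $\omega'$ is a first run in $K_n$ with the same endpoint and the same residual graph.

At each vertex of $\Gamma$, successive departures have $n-4,n-6,\dots$ options in $\omega$. In $\omega'$ they have $n-2,n-4,\dots$ options, and there is one more departure. Hence
$$\mathbb P(\omega')=(n-2)^{-\ell}\,\mathbb P^\Gamma(\omega)=w(\Gamma)\,\mathbb P^\Gamma(\omega).$$
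The two processes evolve identically afterwards, and $(\omega',t)$ determines $(\Gamma,\omega,t)$.

The $\ell$-cycles through $v$ that avoid $o$ have total weight $(1+o(1))/(2n)$. Summing over them,
$$\mathbb E[Z;\ v\text{ live in }H_s]\ge\sum_\Gamma w(\Gamma)\,\mathbb E^\Gamma[Y;\ v\text{ live in }H_s]\ge\tfrac{c'}2\rho-o(1).$$
On the other hand, symmetry and (5) give
$$\mathbb P(v\text{ live in }H_s)\le\mathbb Ek_s/N\le2e^{-s/N}\to0.$$
By Cauchy–Schwarz and $\mathbb EZ^2=O(1)$, we get $\mathbb E[Z;\ v\text{ live in }H_s]\to0$. So $\rho\to0$, which proves (10) and the theorem. ∎
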